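# GF(q)-regular matroids with a projective geometry minor: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson and van Zwam stated that three conditions are equivalent for a round matroid with a $\mathrm{PG}(12q^{12}+19,q)$-minor: representability over all proper extensions of $\mathrm{GF}(q)$; representability over $\mathrm{GF}(q^2)$ and one extension of odd degree; and containment in one of two explicit matroids. We give a short proof that the first two are equivalent for every $q$, and that all three are equivalent for $q=2$. For every $q\ge3$ the three-way equivalence is false. We give counterexamples and prove the theorem with a corrected third condition. The proof uses no tangles and needs only a $\mathrm{PG}(119,q)$-minor.

## 1. Introduction

Throughout, $k=\mathrm{GF}(q)$, $K=\mathrm{GF}(q^2)$ and $\omega\in K\setminus k$. A matroid is *$\mathrm{GF}(q)$-regular* if it is representable over every field properly containing $k$. It is *round* if its ground set is not the union of two hyperplanes.

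Call a vector of $K^r$ *real* if it is a $K$-multiple of a vector of $k^r$. Nelson and van Zwam [5] consider two sets of points of $\mathrm{PG}(r-1,q^2)$:

- $\widehat{\mathrm{PG}}(r-1,q)$ consists of the points represented by vectors of $K\times k^{r-1}$.
- $\overline{\mathrm{PG}}(r-1,q)$ consists of the real points and all points of the line through $(1,\omega,0,\dots,0)$ and $(0,0,1,0,\dots,0)$.

### Previous results

The main theorem of [5], Theorem 1.1, asserts that the following are equivalent for a round rank-$r$ matroid $M$ with a $\mathrm{PG}(12q^{12}+19,q)$-minor.

**(1)** $M$ is $\mathrm{GF}(q)$-regular.

**(2)** $M$ is representable over $\mathrm{GF}(q^2)$ and over $\mathrm{GF}(q^t)$ for some odd $t\ge3$.

**(3)** $\mathrm{si}(M)$ is a restriction of $\widehat{\mathrm{PG}}(r-1,q)$ or $\overline{\mathrm{PG}}(r-1,q)$.

It is deduced from an excluded-minor theorem, [5, Theorem 9.1], whose proof uses tangle techniques of Geelen, Gerards and Whittle. All references to [5] are to the arXiv version. I know of no other proof and no published correction.

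### New results

The theorem cannot be proved exactly as stated.

**Proposition 1.** *For all $q\ge3$ and $r\ge3$, some round rank-$r$ matroid with a $\mathrm{PG}(r-1,q)$-restriction satisfies (1) but not (3).*

Call a family of vectors in $K^r$ *coherent* if every two of its members have a nontrivial $k$-linear combination that is real. The corrected condition is:

**(3′)** $M$ is represented by a coherent family of vectors in $K^r$.

**Theorem 2.** *Let $M$ be a round rank-$r$ matroid with a $\mathrm{PG}(119,q)$-minor. Then (1), (2) and (3′) are equivalent, and (3) implies them. If $q=2$, they are equivalent to (3).*

Thus, for each $q$, every implication of [5, Theorem 1.1] is either proved here under a weaker hypothesis or refuted by Proposition 1. The excluded-minor theorem of [5] is true as stated, and we also recover it with the bound 119 (Theorem 7).

### Method and credit

As in [5], we contract one element, apply induction, and lift to a $k$-representable matroid of slightly larger rank. In [5] the induction step splits into several cases. These rely on two augmentation lemmas, the matrix lemmas behind them, and two sections on tangles. Here there is a single induction step, which applies one lemma about subsets of a $k$-vector space (Lemma 5). The only outside results needed are the uniqueness of representations of projective geometries and the matroid intersection theorem.

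In the proof of Lemma 5, Step 1 is a linear-algebra form of the idea in [5, Lemma 6.4], credited there to Geelen, Gerards and Whittle. Step 2 is a standard density increment (compare [3]). Step 3 plays the part that Tutte's linking theorem plays in [5]. Step 4 adapts the second-moment argument of the leftover hash lemma [2].

## 2. Conventions

For a set $X$ in a $K$-space, $KX$ is its $K$-span and $\langle X\rangle$ is its $k$-span. Dimensions are over $k$ unless written $\dim_K$.

A *configuration* is a finite family $E$ of vectors spanning a $K$-space $V$. A *minor* of $E$ is a subfamily of the image of $E$ in $V/KI$, where $I\subseteq E$. Minors and containment are understood up to linear isomorphism and scaling, ignoring zero vectors and repeated points. The matroid of $E$ is round exactly when $E$ is not contained in the union of two proper $K$-subspaces. This property passes to quotients.

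A *real form* of $V$ is the $k$-span $R$ of a $K$-basis, so that $V=R\oplus\omega R$. The $K$-multiples of vectors of $R$ are called *real*. For $x=u+\omega v$ with $u,v\in R$, put
$$\ell(x)=\langle u,v\rangle .$$
This is the smallest subspace of $R$ whose $K$-span contains $x$, so it is unchanged by scaling $x$. If $x$ is nonreal, then $\dim\ell(x)=2$, and we call $\ell(x)$ the *line of $x$*. Lines are *concurrent* if they share a nonzero vector. Nonreal vectors $x,y$ form a *skew pair* if $\ell(x)\cap\ell(y)=0$.

We use four elementary facts.

**(F1)** Lines that meet pairwise are concurrent or span a 3-dimensional space.

**(F2)** If $P\le R$ has dimension 3, then every $K$-subspace $\Lambda\le KP$ with $\dim_K\Lambda=2$ contains a nonzero vector of $P$. This holds because $4+3>6$.

**(F3)** If the lines of all nonreal members of $E$ contain $p\neq0$, then $E$ is contained in $\widehat{\mathrm{PG}}$. Indeed, each nonreal member has the form $ap+bw$ with $w\in R$, $a\in K$ and $b\in K^*$. So $E$ can be scaled into $Kp+R$.

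**(F4)** If all nonreal members of $E$ lie in $Kx+Kf$, where $x=u+\omega v$ is nonreal and $f\in R$, then $E$ is contained in $\widehat{\mathrm{PG}}$ or $\overline{\mathrm{PG}}$. If $f\in\ell(x)$, use (F3). Otherwise extend $u,v,f$ to a basis of $R$.

The two outside results are the following.

**Uniqueness of projective geometries** (classical; see [4, Section 3]). *Let $m\ge3$ and let $F\supseteq k$ be a finite field. Every $F$-representation of $\mathrm{PG}(m-1,q)$ can be turned into the standard one by a linear isomorphism, scalings and an automorphism of $F$.* In particular, a spanning $\mathrm{PG}(m-1,q)$-restriction of a configuration consists of all real points of some real form.

**Matroid intersection** (Edmonds [1]). *For two matroids on $T$ with rank functions $r_1,r_2$, the largest common independent set has size $\min_{Y\subseteq T}\big(r_1(Y)+r_2(T\setminus Y)\big)$.*

## 3. Coherent families and the counterexample

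**Lemma 3.** *For every matroid of rank $r\ge 3$, we have (3) ⇒ (3′) ⇒ (1). If $q=2$, then also (3′) ⇒ (3).*

*Proof.* **(3) ⇒ (3′).** The set $K\times k^{r-1}$ is coherent because $k^r$ has codimension one in it. The nonreal points of $\overline{\mathrm{PG}}$ are represented by the vectors $(1,\omega,\gamma,0,\dots,0)$ with $\gamma\in K$, whose differences are real. Adding real or repeated vectors preserves coherence.

**(3′) ⇒ (1).** For $x=u+\omega v$ write $x(z)=u+zv$, where $z$ is an indeterminate. This operation is $k$-linear, and it sends a real vector $(a+b\omega)w$, with $w\in k^r$, to $(a+bz)w$.

Take any $r$ members of the coherent family and put $\Delta(z)=\det(x_1(z),\dots,x_r(z))$. If some $x_i$ is nonreal, then each other $x_j$ becomes real after subtracting a $k$-multiple of $x_i$. So, without changing $\Delta$, we may assume that at most one column is nonreal. Hence $\Delta$ is a product of polynomials in $k[z]$ of degree at most one.

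For any $\alpha\notin k$ in any extension field, it follows that $\Delta(\alpha)=0$ if and only if $\Delta$ is the zero polynomial. So the vectors $x(\alpha)$ represent the same matroid as the vectors $x(\omega)$.

**(3′) ⇒ (3) for $q=2$.** Now any two nonreal members have a real difference. We may assume there is a nonreal member $x_0$. Write each nonreal member $x\ne x_0$ as
$$x=x_0+\gamma_xf_x,\qquad \gamma_x\in K^*,\quad f_x\in k^r\setminus\{0\}.$$
Since $\gamma_xf_x-\gamma_yf_y$ is real, either $f_x=f_y$ or $\gamma_x=\gamma_y$. Thus any two of the pairs $(\gamma_x,f_x)$ agree in a coordinate, and so one coordinate is constant.

If $f_x$ is constant, apply (F4). If $\gamma_x=\gamma$ is constant, write $x_0/\gamma=u+\omega v$. Then $x/\gamma=(u+f_x)+\omega v$, so all the lines contain $v$ and (F3) applies. ∎

*Proof of Proposition 1.* Choose $c\in k\setminus\{0,1\}$. Let $M$ consist of all real points of $K^r$ and the following three vectors, padded with zeros:
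$$x_1=(0,\ \omega,\ c(\omega-1)),\qquad x_2=(\omega,\ 0,\ 1),\qquad x_3=(1-\omega,\ 1,\ 0).$$
It is round because it has a spanning projective geometry. We have
$$x_2+x_3=(1,1,1),\qquad x_1-x_3=(\omega-1)(1,1,c),\qquad x_1+cx_2=\omega\,(c,1,c).$$
So the family is coherent, and $M$ is $\mathrm{GF}(q)$-regular by Lemma 3. Also,
$$\det(x_1,x_2,x_3)=(1-c)\,\omega\,(1-\omega)\ne0,$$
and the lines $\ell(x_i)$ are the three sides of the coordinate triangle.

In $\widehat{\mathrm{PG}}(r-1,q)$, a line missing the point $p=(1,0,\dots,0)$ projects injectively from $p$ to a line of $\mathrm{PG}(r-2,q)$. So every line with more than $q+1$ points contains $p$. But $M$ has three $(q+2)$-point lines that meet pairwise in three different points. Hence $M$ is not a restriction of $\widehat{\mathrm{PG}}(r-1,q)$.

In $\overline{\mathrm{PG}}(r-1,q)$, a nonreal point $y$ lies on only two lines with at least three points: the added line and $K\ell(y)$. Each real point of $M$ lies on at least $q+1$ such lines. So an embedding of $M$ sends real points to real points, and by counting it uses all of them. It must then send $x_1,x_2,x_3$ into the added line, contradicting their independence. ∎

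For $r=3$ this example contradicts [5, Lemma 5.1]. The last step of that proof derives two different equations from two collinearities. In the notation used there, both collinearities actually give the same equation, $\alpha_1=t(1-\alpha_2^{-1})$. Our example has $t=c$ and $\alpha_2=\omega$.

## 4. Configurations containing all real points

**Lemma 4.** *Let $m\ge3$, and let $E\subseteq K^m$ contain all real points. Suppose that its matroid is representable over $L=\mathrm{GF}(q^t)$, with $t$ odd. Then*

*(a) $E$ has no skew pair, and*

*(b) the members of $E$ can be scaled to form a coherent family.*

*Proof.* By uniqueness of projective geometries, there is a representation $x\mapsto x'$ in $L^m$ in which every real point keeps its vector in $k^m$. For nonreal $x$, the vector $x'$ lies in $L\ell(x)$ and is not a multiple of a vector of $k^m$.

We extend $k$-linear maps to $K$ and to $L$ by linearity. For nonreal $x,y\in E$, a *link* from $x$ to $y$ is a $k$-linear bijection $g:\ell(x)\to\ell(y)$ such that
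$$gx\in Ky\qquad\text{and}\qquad gx'\in Ly'.$$
Composites and inverses of links are links.

Let $g$ be a link from $x$ to itself. The eigenvalue belonging to $x'$ lies in $L$ and has degree at most two over $k$. Since $t$ is odd, it lies in $k$. Its eigenspace is therefore spanned by vectors of $k^m$. As this eigenspace contains $x'$, it is all of $L\ell(x)$, so $g$ is a scalar. Consequently,
$$\text{any two links from $x$ to $y$ differ by a factor in $k^*$.}\tag{$*$}$$

(a) Suppose that $x,y$ is a skew pair. For $\gamma\in K^*$, let $g_\gamma:\ell(x)\to\ell(y)$ be the $k$-linear bijection with $g_\gamma x=\gamma y$. Put
$$\Gamma=\{w+g_\gamma w:w\in\ell(x)\}\le k^m .$$
Since $x+\gamma y\in K\Gamma$, the points of $\Gamma$ together with $x,y$ have rank at most three. Hence $L\Gamma$ meets $Lx'+Ly'$ nontrivially. Since $L\ell(x)\cap L\ell(y)=0$, this gives $g_\gamma x'\in Ly'$. So both $g_1$ and $g_\omega$ are links, contradicting $(*)$.

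(b) If all the lines are equal, use (F3) and the coherence of $K\times k^{m-1}$. Otherwise, we claim that any two nonreal $x,y\in E$ have a link that fixes a nonzero vector.

Suppose first that $\ell(x)\ne\ell(y)$. By (a), these lines span a 3-dimensional space $P$. By (F2), $Kx+Ky$ contains a nonzero $f\in P$. This vector lies on neither line: for example, $f\in\ell(x)$ would give $y\in K\ell(x)$. Projection along $f$ maps $\ell(x)$ bijectively to $\ell(y)$ and fixes their intersection pointwise. It is a link because $x,y,f$ are collinear in both representations. If instead $\ell(x)=\ell(y)$, compose two such links through an element with a different line. This proves the claim.

Fix a nonreal $x_0$. For each nonreal $x$ choose a link $g_x$ from $x_0$ to $x$, and scale $x$ so that $x=g_xx_0$. Given $x$ and $y$, take a link $g$ as in the claim. By $(*)$, $gg_x=\lambda g_y$ for some $\lambda\in k^*$. Therefore
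$$\lambda y-x=(g-\mathrm{id})x .$$
This vector is real, because $g-\mathrm{id}:\ell(x)\to k^m$ has rank at most one. ∎

## 5. Filling a quotient

This section concerns only $k$-spaces. The lemma gives a contraction that preserves a small subspace and turns a set $T$ into a full projective geometry.

**Lemma 5.** *Let $W$ be a finite $k$-space, let $T\subseteq W$, and let $S\le W$ have dimension at most 6. Call a pair $(W',S')$ of subspaces a* cover *if $T\subseteq W'\cup S'$ and $S\subseteq S'\ne W$. Suppose that:*

*(a) every cover satisfies $\dim W/W'\le\min(3,\ \dim S'/S)$;*

*(b) some subspace $D$ spanned by members of $T$ has $\dim W/D\le126$, and $T$ meets at least $q^{119}$ cosets of $D$.*

*Then there is a subspace $C$ spanned by members of $T$ such that*
$$C\cap S=0,\qquad \dim W/C=23,\qquad T+C=W.$$

*Proof.* We use induction on $\dim D$.

**Step 1: reduction to $\dim D\le9$.** Define the *slack* of a cover to be $\dim S'/S-\dim W/W'$. It is nonnegative by (a). Call the cover *tight* if its slack is zero. The cover $(W,S)$ is tight, and every tight cover has $\dim S'\le9$.

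Let $(W',S')$ and $(W'',S'')$ be tight. Since $\dim W>18$, both
$$(W'\cap W'',\ S'+S'')\qquad\text{and}\qquad(W'+W'',\ S'\cap S'')$$
are covers. Their slacks sum to zero, so both are tight. Hence some subspace $S^*$ of dimension at most 9 contains the second member of every tight cover. In particular, $S\subseteq S^*$.

Suppose that $\dim D>9$. Choose $e\in(T\cap D)\setminus S^*$ and pass to $W/\langle e\rangle$. Condition (b) is preserved. A cover in the quotient lifts to a cover $(W',S')$ with $e\in S'$, which therefore has positive slack. Passing to the quotient leaves $\dim W/W'$ unchanged and lowers $\dim S'/S$ by one. So (a) is preserved too. Since $e\notin S$, the preimage of the subspace given by induction is the required $C$.

We may therefore assume that $\dim D\le9$. Then $|W|\le q^{135}$ and $|T|\ge q^{119}$.

**Step 2: a well-spread subset.** Choose $G\le W$ maximizing $|T\cap G|^2/|G|$, and put $X=T\cap G$. Comparison with $W$ gives $|X|^2/|G|\ge q^{103}$. Since $|X|\le|G|\le q^{135}$, it follows that
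$$\dim G\ge103,\qquad |X|\ge q^{-16}|G|.$$
By maximality, every hyperplane of $G$ contains at most $q^{-1/2}|X|$ members of $X$.

**Step 3: contracting onto $G$.** Consider the two matroids on $T$ given by its images in $W/G$ and in $W/S$. For $Y\subseteq T$, put $W'=G+\langle Y\rangle$ and $S'=S+\langle T\setminus Y\rangle$. Then
$$r_1(Y)+r_2(T\setminus Y)=\dim W'/G+\dim S'/S\ \ge\ \dim W/G .$$
The inequality follows from (a) if $S'\ne W$, and from $\dim S\le\dim G$ if $S'=W$. By matroid intersection, some subspace $C_1$ spanned by members of $T$ satisfies $W=G\oplus C_1$ and $C_1\cap S=0$. Let $S_1$ be the projection of $S$ to $G$ along $C_1$.

**Step 4: contracting at random.** Put $j=\dim G-23\ge80$. Choose $x_1,\dots,x_j\in X$ uniformly and independently, and let $C_2$ be their span. Since $|X|\ge q^{j+7}$, the probability that they are linearly dependent modulo $S_1$ is at most
$$\sum_{i=1}^{j}\frac{q^{6+i-1}}{|X|}<\frac1q .$$

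Fix a nontrivial additive character $\psi$ of $k$. For each linear functional $\xi$ on $G$, put
$$a_\xi=\frac1{|X|}\sum_{x\in X}\psi(\xi(x)).$$
Then $a_0=1$, and Parseval's identity gives $\sum_\xi|a_\xi|^2=|G|/|X|\le q^{16}$. Let $C_2^\perp$ be the set of functionals vanishing on $C_2$, and put
$$Z=\sum_{0\ne\xi\in C_2^\perp}|a_\xi|^2 .$$
By Step 2, each nonzero $\xi$ lies in $C_2^\perp$ with probability at most $q^{-j/2}\le q^{-40}$. Thus $\mathbb E Z\le q^{-24}$, and so $\Pr(Z\ge q^{-23})\le1/q$.

The two failure probabilities sum to less than one. Fix an outcome in which the $x_i$ are independent modulo $S_1$ and $Z<q^{-23}$. Then $|C_2^\perp|=q^{23}$, and Cauchy–Schwarz gives $\sum_{0\ne\xi\in C_2^\perp}|a_\xi|<1$. So, for every $w\in G$,
$$q^{23}\,\frac{|X\cap(w+C_2)|}{|X|}=\sum_{\xi\in C_2^\perp}a_\xi\,\psi(-\xi(w))\ne0 .$$
Hence $X+C_2=G$.

Take $C=C_1\oplus C_2$. Then $T+C=W$ and $\dim W/C=23$. Finally, $C\cap S=0$ because $C_2\cap S_1=0$ and $C_1\cap S=0$. ∎

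## 6. The structure theorem

Call a configuration *forbidden* if it consists of all real points of $K^4$ and a skew pair. Any configuration containing all real points and a skew pair $x,y$ has a forbidden restriction, inside $K\ell(x)+K\ell(y)$.

**Theorem 6.** *Let $E$ be a round configuration in $V$ with a $\mathrm{PG}(119,q)$-minor and no forbidden minor. Then $V$ has a real form $R$ for which one of the following holds.*

*(i) The lines of the nonreal members of $E$ are concurrent.*

*(ii) These lines lie in a 3-dimensional subspace $P\le R$, and the configuration $E_P=P\cup(E\cap KP)$ is a minor of $E$.*

*Proof.* We use induction on $r=\dim_KV$. Choose an independent set $I\subseteq E$ of size $r-120$ and a set $N\subseteq E$ that represents $\mathrm{PG}(119,q)$ in $V/KI$. If $I=\varnothing$, then $E$ contains all real points of some real form. It therefore has no skew pair, and (F1) gives the result. So let $e\in I$.

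**Step 1: passing to a $k$-space.** Apply induction to the image of $E$ in $V/Ke$. In either outcome, some 2-dimensional subspace of the real form meets the line of every nonreal element. Factoring out its $K$-span makes every element real. Hence there is a $K$-subspace $A\le V$ with $\dim_KA=3$ such that the image of $E$ is real for some real form of $V/A$.

Let $U\subseteq V$ be the preimage of this real form, and scale $E$ so that $E\subseteq U$. We have $\dim A=6$ and $\dim U=r+3$. Since $U/A$ is a real form,
$$\text{if $X\le U$ and $KX=V$, then $X+A=U$ and $\dim U/X\le3$.}\tag{$\dagger$}$$

Call a pair $(W,S)$ of $k$-subspaces of $U$ *admissible* if
$$E\subseteq W\cup S\qquad\text{and}\qquad A\subseteq S\ne U.$$
For such a pair, $(\dagger)$ gives $KS\ne V$. By roundness $KW=V$, so $W+A=U$ and $\dim U/W\le3$.

Choose an admissible pair minimizing $\dim W+\dim S$. Comparison with $(U,A)$ gives $\dim W+\dim S\le r+9$. As $\dim W\ge r$ and $W+S=U$, we get
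$$\dim S\le9,\qquad\dim(S\cap W)\le6 .$$

**Step 2: applying Lemma 5.** Let $T$ be the set of $k$-multiples of members of $E\cap W$. We check the hypotheses of Lemma 5 for $W$, $T$ and $S\cap W$.

If $(W',S')$ is a cover, then $(S+S')\cap W=S'\ne W$, so $(W',S+S')$ is admissible. Hence $\dim W/W'\le3$. By minimality,
$$\dim W/W'\le\dim(S+S')/S=\dim S'/(S\cap W).$$
This is (a).

For (b), take $D=\langle I\cap W\rangle$. Since $|I\setminus W|\le\dim_KKS=\dim S-3$, we have
$$\dim W/D\le\dim W-(r-120)+(\dim S-3)\le126 .$$
The $q^{120}$ $k$-multiples of members of $N$ are distinct modulo $KI$, and hence modulo $D$. At most $|S|\le q^9$ of them lie outside $W$. So $T$ meets at least $q^{119}$ cosets of $D$.

Let $C\le W$ be given by Lemma 5. Then $C\cap S=0$, and in particular $C\cap A=0$. A $k$-basis of $C$ is thus independent in the real form $U/A$, so it is $K$-independent. Extend it within $W$ to a $K$-basis of $V$. This gives a real form $R$ with
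$$C\subseteq R\subseteq W,\qquad\dim R/C\ge20 .$$

Let $E^*$ be the image of $E$ in $V/KC$, a space with real form $R/C$. Then $E^*$ is a minor of $E$. Since $T+C=W$, it contains every point in the image of $W$, including all real points. So $E^*$ has no skew pair.

**Step 3: $E\cup W$ has no skew pair with respect to $R$.** By $(\dagger)$, $R+A=U$, so $\dim(R\cap A)=3$. Therefore $A=K(R\cap A)$ and
$$U=R\oplus\omega(R\cap A).$$
Thus every $x=u+\omega v\in U$ has $v\in R\cap A\subseteq R\cap S$. If $x\in S$, then also $u=x-\omega v\in R\cap S$.

Suppose that $x_i=u_i+\omega v_i$, for $i=1,2$, form a skew pair in $E\cup W$. Then $u_1,v_1,u_2,v_2$ are independent. For each $i$ with $x_i\in W$, replace $u_i$ by a new vector of $R$, choosing the new vectors independent modulo $C+(R\cap S)$. This is possible because $\dim R/C\ge20$ and $\dim(R\cap S)\le6$. Each modified $x_i$ still lies in $W$, since $R\subseteq W$.

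Those of the four vectors that were not replaced are independent and lie in $R\cap S$, which meets $C$ trivially. So all four are now independent modulo $C$. This gives a skew pair in $E^*$, a contradiction.

**Step 4: conclusion.** By (F1), either the lines of the nonreal members of $E\cup W$ are concurrent, which gives (i), or they span a 3-dimensional space $P$.

In the second case $W=R$. Otherwise $W$ would contain $R+\omega v$ for some nonzero $v\in R$, and every line of $R$ through $v$ would lie in $P$. So all nonreal members of $E\cup W$ lie in $S$, and Step 3 shows that $P\subseteq R\cap S$. Hence $P\cap C=0$, and the map $V\to V/KC$ is injective on $KP$. It embeds $E_P$ in $E^*$, which gives (ii). ∎

## 7. The main theorems

*Proof of Theorem 2.* The implication (1) ⇒ (2) is trivial. By Lemma 3, it remains only to prove (2) ⇒ (3′).

Let $E$ represent $M$ over $K$. All its minors are $\mathrm{GF}(q^t)$-representable, so by Lemma 4(a) none is forbidden. Apply Theorem 6. In case (i), (F3) gives (3), and hence (3′). In case (ii), $E_P$ contains every nonreal member of $E$, and Lemma 4(b) scales these members to a coherent family. Adding the real members preserves coherence. ∎

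Finally, we recover [5, Theorem 9.1]. As in [5], let $\mathcal O(q)$ be the class of configurations consisting of all real points of $K^3$ and three independent nonreal vectors whose lines are not concurrent. The two short geometric arguments below follow the proof of [5, Lemma 5.2].

**Theorem 7.** *A round rank-$r$ configuration over $K$ with a $\mathrm{PG}(119,q)$-minor and no minor in $\mathcal O(q)$ is contained, up to projective equivalence, in $\widehat{\mathrm{PG}}(r-1,q)$ or $\overline{\mathrm{PG}}(r-1,q)$.*

*Proof.* In a forbidden configuration, choose a basis of $k^4$ in which the skew pair is $(\omega,-1,0,0)$ and $(0,0,1,\omega)$. Contract the first vector, using the map $(a,b,c,d)\mapsto(a+\omega b,c,d)$. The image contains all real points of $K^3$ and the vectors
$$(0,1,\omega),\qquad(\omega,1,0),\qquad(\omega,0,1).$$
Their determinant is $-\omega(1+\omega)\ne0$, and their lines form the coordinate triangle. So every forbidden configuration has a minor in $\mathcal O(q)$, and Theorem 6 applies.

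If the lines of the nonreal elements are concurrent, use (F3). Otherwise (ii) holds, so any three nonreal elements with nonconcurrent lines are dependent. Choose such a triple $x_1,x_2,x_3$. It spans a subspace $\Lambda\le KP$ with $\dim_K\Lambda=2$. The line of any nonreal element $y$ misses some vertex $\ell(x_i)\cap\ell(x_j)$ of the triangle formed by the three lines. Hence $y\in Kx_i+Kx_j=\Lambda$. Now apply (F2) and (F4). ∎

## References

[1] J. Edmonds, Submodular functions, matroids, and certain polyhedra, in *Combinatorial Structures and their Applications*, Gordon and Breach, 1970, 69–87.

[2] R. Impagliazzo, L. A. Levin and M. Luby, Pseudo-random generation from one-way functions, *Proc. 21st ACM Symposium on Theory of Computing* (1989), 12–24.

[3] R. Meshulam, On subsets of finite abelian groups with no 3-term arithmetic progressions, *J. Combin. Theory Ser. A* 71 (1995), 168–172.

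[4] P. Nelson, Growth rate functions of dense classes of representable matroids, *J. Combin. Theory Ser. B* 103 (2013), 75–92; arXiv:1105.4162.

[5] P. Nelson and S. H. M. van Zwam, Matroids representable over fields with a common subfield, arXiv:1401.7040 (2014).
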